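\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\IC}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inter}{int}

\title{Short Proofs of Two Theorems on Numerical Range Inclusion\\
and Maximal Operator Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Poon proved that a three-dimensional operator system in $M_n$
containing a rank one normal matrix is maximal, that is, its unital positive
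maps are completely positive. They then determined the direct sums $A$ of
$1\times1$ and $2\times2$ matrices for which $W(B)\subseteq W(A)$ forces $B$
to dilate to $A\otimes I$. We give simpler proofs of both theorems. The first
comes from one identity, which writes the matrix to be tested as a Schur
product of two positive semidefinite matrices. The second comes from one
lemma on pairs of supporting lines of $W(A)$.
\end{abstract}

\section{Introduction}

Write $\cB(\cH)$ for the bounded operators on a complex Hilbert space $\cH$,
and $M_n$ for $\cB(\IC^n)$. Inner products are linear in the first variable.
An operator $B\in\cB(\cH)$ has \emph{numerical range}
\[
W(B)=\{\la Bu,u\ra : u\in\cH,\ \|u\|=1\}.
\]
Given $A\in M_n$, we say that $B$ \emph{dilates to $A\otimes I$} if
$B=V^*(A\otimes I_\cL)V$ for some Hilbert space $\cL$ and some isometry
$V:\cH\to\IC^n\otimes\cL$. This implies $W(B)\subseteq W(A)$. The converse
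fails in general \cite{CL1}, but the work of Mirman, Nakamura, Ando, Arveson,
and Choi and Li \cite{M,N,An,Ar2,CL1,CL2} gives the following.

\begin{theorem}\label{old}
Let $A=A_0$ or $A=[a]\oplus A_0$, where $A_0\in M_2$. Then every operator $B$
with $W(B)\subseteq W(A)$ dilates to $A\otimes I$.
\end{theorem}

Such statements can be expressed through positive maps. An \emph{operator
system} $\cS\subseteq M_n$ is a subspace that contains $I$ and is closed under
adjoints. A linear map $\Phi:\cS\to\cB(\cH)$ is \emph{completely positive} if
$(\Phi(X_{ij}))\ge0$ whenever $k\ge1$ and $(X_{ij})\in M_k(\cS)$ is positive
semidefinite; it is \emph{positive} if this holds for $k=1$. The system is
\emph{maximal} if all unital positive maps from $\cS$ into any $\cB(\cH)$ are
completely positive. The conclusion of Theorem~\ref{old} says exactly that
$\cS(A)=\spn\{I,A,A^*\}$ is maximal, and Li and Poon \cite{LP1} reproved it in
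this form. In \cite[Theorem 3.5]{LP2} they obtained the following extension.

\begin{theorem}\label{rankone}
A three-dimensional operator system in $M_n$ that contains a normal matrix of
rank one is maximal.
\end{theorem}

They also classified the direct sums $A$ of $1\times1$ and $2\times2$ matrices
for which $\cS(A)$ is maximal \cite[Theorem 3.9]{LP2}; this is
Theorem~\ref{class} below. We prove both results in full. Neither proof uses
Theorem~\ref{old}, which is recovered as a special case.

The proof of Theorem~\ref{rankone} in \cite{LP2} puts the generators in a
normal form, sets aside a reducible case, and computes a Schur complement as a
rational function of a diagonal matrix. We keep one step of it, a simultaneous
diagonalization that also appears in \cite{LP1}. The rest is replaced by a
direct use of the inclusion $W(B)\subseteq W(A)$: each test vector for $B$ is
matched with a vector for $A$, and positivity is read off from the identity
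\eqref{schur}. For $n=2$ the theorem goes back to Choi \cite[Theorem 7]{Choi};
see \cite{VM} for a recent treatment of the corresponding separability problem
by unitary dilations.

For the classification, \cite{LP2} examines three configurations of the
boundary of $W(A)$, each with its own inscribed ellipse and its own
computation. Lemma~\ref{lines} isolates the kernel argument underlying those
computations. The thin ellipse in our Step 1 is the idea of their first case.
Their other two cases, which require ellipses with three points of contact, are
replaced by the explicit matrix \eqref{corner}. For normal $A$, the fact that
maximality requires $W(A)$ to be a simplex is also contained in \cite{FNT}.
Small perturbations of normal matrices, of which \eqref{corner} is an example,
are used for a different problem on polygons in \cite{Ne}.

Section 2 collects standard facts, and Section 3 contains the two proofs.

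\section{Basic results}

By a \emph{disk} we mean a closed elliptical disk with nonempty interior. We
use the following classical facts; see \cite[Chapter 1]{HJ}. The numerical
range of a matrix is compact and convex. One has $W(A\otimes I)=W(A)$ and
$W(A_1\oplus A_2)=\conv(W(A_1)\cup W(A_2))$. The disks are exactly the
numerical ranges of the nonnormal $2\times2$ matrices.

For a real affine function $f(s+it)=\alpha+\beta s+\gamma t$ on $\IC$ and an
operator $T$, put
$f(T)=\alpha I+\beta\operatorname{Re}T+\gamma\operatorname{Im}T$. Then
$\la f(T)u,u\ra=f(\la Tu,u\ra)$ for unit vectors $u$. In particular,
$f(T)\ge0$ if and only if $f\ge0$ on $W(T)$. A \emph{supporting line} of a
compact convex set $K$ is a line $\{f=0\}$ that meets $K$, with $f\ge0$ on $K$.

The next proposition is well known; compare \cite[Lemma 4.1]{CL2} and
\cite[Theorem 2.2]{LP2}.

\begin{proposition}\label{dict}
Let $A\in M_n$ and $B\in\cB(\cH)$. There is a unital positive map $\Phi$ on
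$\cS(A)$ with $\Phi(A)=B$ if and only if $W(B)\subseteq W(A)$. This map is
completely positive if and only if $B$ dilates to $A\otimes I$.
\end{proposition}

\begin{proof}
The Hermitian elements of $\cS(A)$ are the matrices $f(A)$, and $\Phi$ must
send $f(A)$ to $f(B)$. This rule is well defined and positive exactly when
$f(A)\ge0$ implies $f(B)\ge0$. That means every closed half-plane containing
$W(A)$ contains $W(B)$, that is, $W(B)\subseteq W(A)$.

By Arveson's extension theorem and Stinespring's theorem
\cite[Chapters 7 and 4]{P}, the unital completely positive maps on an operator
system in $M_n$ are exactly the maps $S\mapsto V^*(S\otimes I)V$ with $V$ an
isometry. This gives the second assertion.
\end{proof}

\section{Maximal operator systems}

A normal matrix of rank one is a multiple of some $ee^*$ with $e\in\IC^n$. So
Theorem~\ref{rankone} is contained in the following statement, in which $e=0$
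is allowed.

\begin{theorem}\label{main}
Let $n\ge2$, let $P=ee^*$ with $e\in\IC^n$, and let $G\in M_n$ be Hermitian.
Then $\cS=\spn\{I,P,G\}$ is maximal.
\end{theorem}

\begin{proof}
Let $\Phi:\cS\to\cB(\cH)$ be unital and positive, and let
$X=(X_{ij})\in M_k(\cS)$ be positive semidefinite. We show that
$(\Phi(X_{ij}))\ge0$. By adding $\eps I$ and letting $\eps\to0$, we may take
$X$ positive definite. Write $X=C_0\otimes I+C_1\otimes G+C_2\otimes P$ with
Hermitian $C_0,C_1,C_2\in M_k$. For a unit vector $y\perp e$, the matrix
$(y^*X_{ij}y)=C_0+(y^*Gy)C_1$ is positive definite. Hence one congruence
diagonalizes both $C_0$ and $C_1$. Applying it to all three coefficients
changes $X$ and $(\Phi(X_{ij}))$ by congruences, so we may assume that
\begin{equation}\label{off}
X_{ij}\in\IC P\qquad\text{for } i\ne j.
\end{equation}

Fix $u_1,\dots,u_k\in\cH$, and put $A=P+iG$. Since
$W(\Phi(A))\subseteq W(A)$, there are $x_j\in\IC^n$ with $\|x_j\|=\|u_j\|$ and
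$\la Ax_j,x_j\ra=\la\Phi(A)u_j,u_j\ra$. Therefore
\begin{equation}\label{match}
\la Sx_j,x_j\ra=\la\Phi(S)u_j,u_j\ra\qquad\text{for all } S\in\cS.
\end{equation}
Taking $S=P$ gives $|e^*x_j|=\|\Phi(P)^{1/2}u_j\|$, so
$\Phi(P)^{1/2}u_j=(e^*x_j)w_j$ for some unit vector $w_j\in\cH$. Thus
$\la\Phi(P)u_j,u_i\ra=\la Px_j,x_i\ra\la w_j,w_i\ra$ for all $i,j$. Using this
with \eqref{off} when $i\ne j$, and \eqref{match} when $i=j$, we obtain
\begin{equation}\label{schur}
\la\Phi(X_{ij})u_j,u_i\ra=\la X_{ij}x_j,x_i\ra\,\la w_j,w_i\ra .
\end{equation}
The sum of the right-hand side over $i,j$ is $\la(X\otimes I)z,z\ra\ge0$, where
$z=(x_j\otimes w_j)_{j=1}^k$. Hence $(\Phi(X_{ij}))\ge0$.
\end{proof}

We turn to direct sums. Let $A=A_1\oplus\dots\oplus A_m$, $K=W(A)$ and
$K_i=W(A_i)$. For supporting lines $\ell_1,\ell_2$ of $K$, let
$K(\ell_1,\ell_2)$ be the convex hull of $K\cap\ell_1$, $K\cap\ell_2$, and
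those $K_i$ that meet both lines. It is a compact subset of $K$.

\begin{lemma}\label{lines}
If $B\in M_2$ dilates to $A\otimes I$ and $W(B)$ contains distinct points
$\mu_1\in\ell_1$ and $\mu_2\in\ell_2$, then $W(B)\subseteq K(\ell_1,\ell_2)$.
\end{lemma}

\begin{proof}
Write $\ell_j=\{f_j=0\}$ with $f_j(A)\ge0$, and $B=V^*(A\otimes I_\cL)V$.
Choose unit vectors $u_j$ with $\la Bu_j,u_j\ra=\mu_j$. They span $\IC^2$
because $\mu_1\neq\mu_2$. From $\la(f_j(A)\otimes I)Vu_j,Vu_j\ra=f_j(\mu_j)=0$
we get $Vu_j\in\ker f_j(A)\otimes\cL$. So the range of $V$ lies in
$(\bigoplus_iN_i)\otimes\cL$, where $N_i=\ker f_1(A_i)+\ker f_2(A_i)$. Hence
$W(B)$ lies in the convex hull of the points $\la A_ix,x\ra\in K_i$ with
$x\in N_i$ and $\|x\|=1$. If $K_i$ meets both lines, such a point is in
$K(\ell_1,\ell_2)$ by definition. If $K_i$ misses one of them, say $\ell_1$,
then $N_i=\ker f_2(A_i)$ and the point is in $K\cap\ell_2$.
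\end{proof}

\begin{theorem}\label{class}
Let $n\ge2$, and let $A\in M_n$ be a direct sum of matrices of size at most
two. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $\cS(A)$ is maximal.
\item[\rm(b)] Each operator $B$ with $W(B)\subseteq W(A)$ dilates to
$A\otimes I$.
\item[\rm(c)] Each $B\in M_2$ with $W(B)\subseteq W(A)$ dilates to
$A\otimes I$.
\item[\rm(d)] Up to unitary similarity, $A$ has a direct summand $\hat A$ with
$W(\hat A)=W(A)$ of one of the following forms, where $A_0\in M_2$:
\begin{itemize}
\item[\rm(d.1)] $A_0$;
\item[\rm(d.2)] $[a_1]\oplus A_0$;
\item[\rm(d.3)] $\diag(a_1,a_2)\oplus A_0$, where the segment $[a_1,a_2]$
touches $W(A_0)$ at a single point, different from $a_1$ and $a_2$.
\end{itemize}
\end{itemize}
\end{theorem}

In (d.3), ``touches'' includes the requirement that the line through $a_1$ and
$a_2$ supports $W(A_0)$. This is automatic when $W(A_0)$ is a disk. For normal
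$A_0$ it excludes two crossing segments.

\begin{proof}
Proposition~\ref{dict} gives (a)$\Leftrightarrow$(b), and (b)$\Rightarrow$(c)
is trivial.

\smallskip
(d)$\Rightarrow$(b). In (d.2) we may assume $a_1\notin W(A_0)$, since otherwise
(d.1) holds. In each case, then, $W(A_0)$ has a supporting line $\{f=0\}$
through all the points $a_j$ that occur. The matrix $f(A_0)\in M_2$ is positive
semidefinite and singular, so $f(\hat A)=ee^*$ for some vector $e$. Extend
$1,f$ to a basis $1,f,g$ of the real affine functions. By Theorem~\ref{main},
$\cS(\hat A)=\spn\{I,f(\hat A),g(\hat A)\}$ is maximal. So each $B$ with
$W(B)\subseteq W(A)=W(\hat A)$ dilates to $\hat A\otimes I$, and hence to
$A\otimes I$.

\smallskip
(c)$\Rightarrow$(d). If $K=W(A)$ is a point or a segment, then $A$ is normal
and (d.1) holds. So let $K$ have interior points. After diagonalizing the
normal summands, each $K_i$ is a point or a disk. Call these sets
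\emph{pieces}, and choose a minimal family $\cF$ of pieces with convex hull
$K$.

Let $F\in\cF$. By minimality, some point of $F$ is strictly separated by a line
from the other members of $\cF$. So the supporting lines of $K$ meet $F$ for an
open set of directions. Two different pieces have at most four common
supporting lines. Hence $K$ has a supporting line $\ell_F$ that meets $F$ and
no other piece. Then $K\cap\ell_F=F\cap\ell_F$ is a single point $\mu_F$, which
is an extreme point of $K$ and lies in no other piece.

\medskip\noindent
\textbf{Step 1.} \emph{The family $\cF$ contains at most one disk.}

Suppose it contains two, $F_1$ and $F_2$. Put $\mu_j=\mu_{F_j}$ and
$\ell_j=\ell_{F_j}=\{f_j=0\}$, with $f_j\ge0$ on $K$. No piece meets both
lines, so $K(\ell_1,\ell_2)=[\mu_1,\mu_2]$. By (c) and Lemma~\ref{lines}, no
disk in $K$ contains both $\mu_1$ and $\mu_2$. We construct one that does.

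Let $\{h=0\}$ be the line through $\mu_1$ and $\mu_2$. Along it, $f_1f_2$ is a
concave quadratic with zeros $\mu_1,\mu_2$. So for small $\eps>0$ the sets
\[
E_\eps=\{h^2\le\eps f_1f_2\}
\]
are disks, and they decrease to $[\mu_1,\mu_2]$ as $\eps\to0$. Since $F_1$ is
tangent to $\ell_1$ at $\mu_1$, it contains $\{h^2+f_1^2\le\delta f_1\}$ for
some $\delta>0$. On a fixed small neighborhood $U_1$ of $\mu_1$, the function
$f_2$ is positive and bounded, and $f_1<\delta/2$. For small $\eps$, points of
$E_\eps\cap U_1$ therefore satisfy $f_1\ge0$ and
$h^2+f_1^2\le(\eps f_2+f_1)f_1\le\delta f_1$, so they lie in $F_1$. The same
holds for $F_2$ on a neighborhood $U_2$ of $\mu_2$. The segment $[\mu_1,\mu_2]$
enters the interior of $F_1$, so it lies in the open set
$U_1\cup U_2\cup\inter K$. For small $\eps$ this set contains $E_\eps$, and
then $E_\eps\subseteq K$, a contradiction.

\medskip\noindent
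\textbf{Step 2.} \emph{Through each point $a$ of $\cF$ pass two supporting
lines $\ell_1,\ell_2$ of $K$ such that the other points of $\cF$ lie in
$\ell_1\cup\ell_2$, and the disk of $\cF$, if there is one, meets both lines.}

Let $K'$ be the convex hull of the other members of $\cF$, so $a\notin K'$. The
rays from $a$ through $K'$ fill a closed angle $\Gamma\supseteq K$ with opening
in $(0,\pi)$. Let $\ell_1,\ell_2$ be the lines containing its sides. If
$U=\{w:|w-a|<\operatorname{dist}(a,K')\}$, then $\Gamma\cap U\subseteq K$.

Take $z\in\inter K$ and write $z=a+\zeta_1+\zeta_2$, where $a+\zeta_j\ne a$
lies on the side of $\Gamma$ in $\ell_j$. For $\eps>0$ put
\begin{equation}\label{corner}
B_\eps=aI+\zeta_1v_1v_1^*+\zeta_2v_2v_2^*,\qquad
v_1=\begin{pmatrix}1\\0\end{pmatrix},\quad
v_2=\begin{pmatrix}1\\\eps\end{pmatrix}.
\end{equation}
For unit $x$ we have
$\la B_\eps x,x\ra=a+|v_1^*x|^2\zeta_1+|v_2^*x|^2\zeta_2$. So $W(B_\eps)$ lies
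in $\Gamma$, contains $z$ (take $x=v_1$), and meets both
$\ell_1\setminus\{a\}$ and $\ell_2\setminus\{a\}$ (take $x\perp v_2$ and
$x\perp v_1$). As $\eps\to0$, $B_\eps$ tends to $\diag(z,a)$, whose numerical
range $[a,z]$ lies in the open set $U\cup\inter K$. Hence, for small $\eps$,
\[
W(B_\eps)\subseteq\Gamma\cap(U\cup\inter K)\subseteq K.
\]
Now (c) and Lemma~\ref{lines} give $z\in K(\ell_1,\ell_2)$. Since $z$ was an
arbitrary interior point, $K(\ell_1,\ell_2)=K$.

For $F\in\cF$, the extreme point $\mu_F$ therefore lies either in
$\ell_1\cup\ell_2$ or in a piece meeting both lines, and that piece can only be
$F$. This proves the claim when $F$ is a point. When $F$ is a disk,
$\mu_F\in\ell_j$ would make $\ell_j$ the tangent $\ell_F$, which misses $a$. So
$F$ meets both lines.

\medskip\noindent
\textbf{Step 3.} \emph{Conclusion.}

Form $\hat A$ from one summand of $A$ for each member of $\cF$, so that
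$W(\hat A)=K$. By minimality no three points of $\cF$ are collinear. By Step 2,
$\cF$ then has at most three points, and the line through any two of them
supports $K$ and is tangent to the disk of $\cF$, if there is one.

If there are three points, $K$ is their triangle, $\cF$ contains no disk by
minimality, and (d.2) holds. Otherwise, since $K$ has interior points, $\cF$
consists of one disk $W(A_0)$ and zero, one or two points. These give (d.1),
(d.2) and (d.3), respectively. In the last case the point of tangency lies
strictly between the two points, since otherwise one of them could be removed
from $\cF$.
\end{proof}

\end{document}
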